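# Uniqueness of monodromy invariant correlation functions at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the action of the pure braid group on the $\mathrm{SU}(2)$ conformal blocks of the sphere at level $k$. These spaces are simple modules of the valenced Temperley-Lieb algebra at a root of unity. For all sufficiently large $k$, any number of points, and arbitrary spins, we prove that the action is irreducible outside an explicit list of exceptions. The list is empty when $k$ is odd. Consequently, single-valuedness alone determines the corresponding correlation functions of WZW models and minimal models. For four points, we find exactly which representations are reducible. They include four families that occur at every large level $k\equiv4 \pmod 6$, although there is no exceptional modular invariant at these levels.

## 1. Introduction

A correlation function of a conformal field theory (CFT) is a single-valued sesquilinear combination of multivalued conformal blocks. Since the work of V. Dotsenko and V. Fateev [DF84], single-valuedness has been the standard way to fix the coefficients. It fixes them up to normalization when the monodromy of the blocks is irreducible.

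S. Flores and E. Peltola [FP18] introduced the valenced Temperley-Lieb algebra in order to prove such a uniqueness statement for arbitrary fields in the first row of the Kac table. Their application assumes that the parameter $q$ is not a root of unity. This excludes the minimal models and the WZW models at integer level. At a root of unity, simplicity of the relevant module no longer suffices, because the pure braids may generate a smaller algebra.

In this article, we treat roots of unity of all sufficiently large orders. Section 1A recalls what is known, section 1B lists our results, and section 1C explains their meaning in CFT.

### A. Background: conformal blocks on the sphere

We fix an integer $p=k+2$ and write
$$\chi(z):=e^{2\pi \mathrm i z},\qquad [z]:=\frac{\sin(\pi z/p)}{\sin(\pi/p)}.$$
The simple objects $X_a$ of the unitary ribbon category $\mathrm{SU}(2)_k$ are indexed by *labels* $a\in\{1,\dots,p-1\}$. The label $a$ has valence $a-1$ and spin $(a-1)/2$. We call $\bar a:=\min(a,p-a)$ its *size*. The object $X_c$ occurs in $X_a\otimes X_b$ if and only if
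$$a+b+c\ \text{ is odd}\qquad\text{and}\qquad |a-b|<c<\min(a+b,\,2p-a-b). \tag{1.1}$$

The space of conformal blocks is
$$V=V(a_1,\dots,a_n):=\operatorname{Hom}(X_1,X_{a_1}\otimes\dots\otimes X_{a_n}).$$
We always assume that $V\ne0$. The mapping class group of the $n$-holed sphere acts unitarily on $V$. Up to scalars, this is an action of the pure braid group [BK01]. In the notation of [FP18], $V$ is the simple quotient $\mathsf Q^{(0)}_\varsigma$ of a standard module, with $\varsigma=(a_1-1,\dots,a_n-1)$ and $q=e^{\pi\mathrm i/p}$.

The following facts are known.

- **B1.** [KS18]: $V$ is irreducible if some $a_i$ equals $2$.
- **B2.** [KM18]: $V$ is irreducible for all labels if $p$ is an odd prime.
- **B3.** [CIZ87, RST96]: For even $p$, the $D$- and $E$-type theories give reducible examples.

The proof of B2 uses that a Dehn twist distinguishes all labels on its curve. For composite $p$, arbitrarily many labels can share one twist eigenvalue.

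### B. Main results: irreducibility at all large levels

When $n=4$, there are three ways to split the points into two pairs, called *channels*. Each channel gives a basis of $V$ indexed by $N:=\dim V$ intermediate labels. We call the mean of these labels the *center* $c_i$ of the channel $i\in\{1,2,3\}$. A *flip* replaces two entries $a,b$ of a list by $p-a,\,p-b$. We say that $V$ has

- *type D* if two of the centers equal $p/2$ and $N\ge3$ is odd;
- *type E* if $6\mid p$ and, up to permutations and flips of the centers, $(c_1,c_2,c_3;N)$ is one of
$$\big(\tfrac p3,\tfrac p3,\tfrac p3;4\big),\quad \big(\tfrac p2-1,\tfrac p2-1,\tfrac p3;4\big),\quad \big(\tfrac p3+1,\tfrac p3+1,\tfrac p3+1;5\big),\quad \big(\tfrac p3-1,\tfrac p3-1,\tfrac p3-1;5\big). \tag{1.2}$$

If $6\nmid p$, we set $\mathcal E:=\emptyset$. If $6\mid p$, we let $\mathcal E$ be the set of labels whose size is one of the twelve numbers
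$$4,\ \ 5,\ \ \tfrac p6+2,\ \ \tfrac p6+3,\ \ \tfrac p3-1,\ \ \tfrac p3,\ \ \tfrac p3+1,\ \ \tfrac p3+3,\ \ \tfrac p2-4,\ \ \tfrac p2-2,\ \ \tfrac p2-1,\ \ \tfrac p2 .$$

We prove that there is an absolute constant $p_0$ such that the following hold for all $p\ge p_0$.

- **R1.** [Theorem 6.5]: *If $p$ is odd, then $V$ is irreducible for every $n$ and all labels.*
- **R2.** [Theorem 5.1]: *If $n=4$, then $V$ is reducible if and only if it has type D or type E.*
- **R3.** [Theorem 6.5]: *If $n\ge5$ and $2\le a_i\le p-2$ for all $i$, then $V$ is irreducible, except possibly in two cases:*
  - *two labels equal $p/2$;*
  - *all labels lie in $\mathcal E$, and at least two of them have size greater than $5$.*

The constant $p_0$ depends neither on $n$ nor on the labels, and we have not computed it. We do not treat levels below $p_0$, and we do not determine the decomposition of $V$ in the two exceptional cases of R3.

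### C. Application: correlation functions of conformal field theory

The representation $V$ is the monodromy of the conformal blocks $\mathcal F_\alpha$ of the $\mathrm{SU}(2)_k$ WZW model [TK88, BK01]. A combination
$$\sum_{\alpha,\beta}M_{\alpha\beta}\,\mathcal F_\alpha(\boldsymbol z)\,\overline{\mathcal F_\beta(\boldsymbol z)}$$
is single-valued exactly when $M$ commutes with the monodromy. Thus, outside the exceptions above, the single-valued combinations form a one-dimensional space. It is spanned by the diagonal sum, which corresponds to the tensor $\sum\alpha\otimes\alpha^\vee$ of [FP18].

Corollary 6.7 transfers this conclusion to minimal models, with fields anywhere in the Kac table. These statements concern the blocks of the rational theories. They do not cover additional logarithmic solutions of the differential equations.

### D. Organization of this article

Section 2 collects facts about twists and $6j$-symbols and constructs the reducible examples. In section 3, we show that Hodge degrees of the Galois conjugates of $V$ can be used as additional eigenvalues. In section 4, we prove that they separate enough labels when $N$ is large. Section 5 treats bounded $N$ by a monotonicity property of $6j$-symbols. Section 6 contains the induction on $n$. Appendix A proves an arithmetic lemma.

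**Relation to previous work**

Irreducibility at prime level goes back to J. Roberts [Rob01] for closed surfaces. The results closest to ours are B1 and B2. The stronger property of density is known for the Jones representations [FLW02] and, at prime level, in genus at least three [DGS26]. Our induction in section 6 adapts the connectivity argument of [KM18].

The Hodge structures that we use are due to P. Godfard [God24, God25]. Geometric constructions and Hodge numbers appear in [BFM23, God24], and proposition 3.1 is a form of those computations suited to our purpose. Godfard also suggests detecting reducibility through gaps in the Hodge numbers. Proposition 3.2 rests on the principle that the Mumford-Tate group normalizes the connected monodromy group [And92].

Galois conjugation has earlier been applied to modular invariants [Gan00] and to finiteness of monodromy [ST95]. Sums of sawtooth functions over Galois conjugates are familiar from [KO79].

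## 2. Twists and $6j$-symbols

In this section, we fix notation, describe four-point spaces, and show that types D and E are reducible.

### A. Labels on a curve

A simple closed curve $\gamma$ splits the points into two sets $I$ and $J$. It gives an orthogonal decomposition into *pieces*,
$$V=\bigoplus_b V(a_I,b)\otimes V(b,a_J).$$
The Dehn twist $T_\gamma$ acts on the piece $b$ by $\theta_b:=\chi\big((b^2-1)/4p\big)$. The curve operator $C_\gamma$ acts on it by $2\cos(\pi b/p)$.

A flip of two labels amounts to tensoring two objects with the invertible object $X_{p-1}$. It changes each twist only by a scalar. A label $1$ can be erased, and so can a label $p-1$ after a flip.

We call $x=b/2$ the *position* of the label $b$. Positions on one curve differ by integers. Two positions $x<x'$ have the same twist if and only if
$$j\sigma\equiv0\pmod p,\qquad\text{where } j:=x'-x\ \text{ and }\ \sigma:=x+x'. \tag{2.1}$$
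We then call $\{x,x'\}$ a *pair* with *gap* $j$ and *sum* $\sigma$. A position that lies in no pair is *single*.

**Lemma 2.1.** *The following hold:*

1. *Adjacent positions never form a pair. Three positions with the same twist span an interval longer than $p^{1/3}$.*
2. *Suppose $\gamma$ carries at most $K$ labels and $p>2K^3$. Then all pairs have the same sum $\sigma$. The denominator $d$ of $\sigma/p$ satisfies $2\le d<K$, and two positions with sum $\sigma$ form a pair exactly when $d$ divides their gap.*

*Proof.* Because $0<\sigma<p$, the gap $j=1$ is impossible. If three positions with the same twist have successive gaps $j$ and $j'$, then (2.1) gives $p\mid jj'(j+j')$. This proves item 1.

In item 2, two sums differ by less than $2K$, whereas distinct fractions with denominators less than $K$ differ by more than $K^{-2}$. The rest follows from (2.1). ∎

**Lemma 2.2.** *The labels on $\gamma$ form an arithmetic progression with step two. Their number differs by at most one from $\frac12\min(w_I,w_J,\omega)$. Here $\omega$ does not depend on $\gamma$, and $w_I\ge2(m-1)$ whenever $I$ contains two labels of size at least $m$.*

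*Proof.* We write $s_i=a_i-1$. Let $P_0(I)$ (resp. $P_1(I)$) be the least sum obtained from $\sum_{i\in I}s_i$ by replacing an even (resp. odd) number of terms $s_i$ by $k-s_i$. By (1.1) and induction on $|I|$, the valences in $\bigotimes_{i\in I}X_{a_i}$ are the integers of the correct parity in the interval
$$\big[\max(0,k-P_1(I)),\ \min(k,P_0(I))\big].$$
With $m_i=\bar a_i-1$, this interval has length
$$w_I=\min\Big(k,\ \sum m_i,\ 2\sum m_i-2\max m_i\Big).$$
Its intersection with the interval for $J$ has length $\min(w_I,w_J,\omega)$, where $\omega=P_1(I\cup J)-k$. ∎

### B. Four points

Let $n=4$. Channel $i$ separates the points $\{i,4\}$ from the other two. The twists of the three channels generate the action up to scalars, and they satisfy the lantern relation
$$T_1T_2T_3=\theta_{a_1}\theta_{a_2}\theta_{a_3}\theta_{a_4}. \tag{2.2}$$

The *frame* $E=(E_1\le E_2<E_3\le E_4)$ of channel $3$ consists of the four numbers
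$$\tfrac12|a_1-a_2|,\qquad \tfrac12|a_3-a_4|,\qquad \tfrac p2-\tfrac12|p-a_1-a_2|,\qquad \tfrac p2-\tfrac12|p-a_3-a_4|.$$
We define the frames of the other channels likewise. The entries of a frame lie in $[0,p/2]\cap\frac12\mathbb Z$ and are congruent modulo one. The positions of the channel are the elements of $E_2+\frac12+\mathbb Z$ between $E_2$ and $E_3$. Hence $N=E_3-E_2$, and the center is $E_2+E_3$. We call the midpoint $y$ of two adjacent positions a *step*. We write $p/2-E$ for the reflected frame.

The change of basis between two channels is given by quantum $6j$-symbols, for which we use Racah's formula [KL94]. This formula and the three frames are invariant under the *Regge symmetry* $a_i\mapsto S-a_i$, where $S=\frac12\sum a_i$. A flip preserves one frame and reflects the other two.

**Lemma 2.3.** *The following hold:*

1. *Up to scalars, $V$ is isomorphic to its* normal form *$V(c_1,c_2,c_3,N)$, whose centers are again $c_1,c_2,c_3$. If one label of $V$ has size $N$, then the other three labels have the sizes of the centers.*
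2. *If $V$ has type D, then two labels equal $p/2$, or the labels are $(\alpha,\alpha,\beta,p-\beta)$ in some order. If $V$ has type E and $p$ is large, then all labels lie in $\mathcal E$, and at most one of them has size at most $5$.*
3. *Suppose at most one of $a,b,c$ equals $p/2$. Then $V(a,b,c,g)$ has type D for at most one label $g$. If none of $a,b,c$ equals $p/2$, then this $g$ is not $p/2$.*

*Proof.* From $N=E_3-E_2$, we obtain
$$N=\min_i\ \min\big(a_i,\ p-a_i,\ S-a_i,\ p-S+a_i\big). \tag{2.3}$$
Thus, the Regge symmetry, a double transposition of the points, and flips lead to $a_4=N$. Then channel $i$ contains all labels of $X_{a_i}\otimes X_N$, so its center is $a_i$. This gives item 1.

The Regge symmetry commutes with flips up to a permutation. Hence, for item 2 it suffices to inspect the normal forms and their Regge images. The image of $(\frac p2,\frac p2,a,N)$ is
$$\big(\tfrac{a+N}2,\ \tfrac{a+N}2,\ \tfrac{p-a+N}2,\ \tfrac{p+a-N}2\big).$$
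The images of (1.2) are
$$\big(\tfrac p6+2,\tfrac p6+2,\tfrac p6+2,\tfrac p2-2\big),\qquad \big(\tfrac p6+2,\tfrac p6+2,\tfrac p3+1,\tfrac{2p}3-3\big),$$
$$\big(\tfrac p6+3,\tfrac p6+3,\tfrac p6+3,\tfrac p2-1\big),\qquad \big(\tfrac p6+2,\tfrac p6+2,\tfrac p6+2,\tfrac p2-4\big).$$

For item 3, if one of $a,b,c$ is $p/2$, then item 2 forces $g=p/2$. Otherwise, item 2 determines $\bar g\neq p/2$, and it shows that an odd number of the four labels exceed $p/2$. This determines $g$. ∎

Let $(e_r)$ and $(f_r)$, with $0\le r<N$, be the orthonormal bases of two channels, each ordered monotonically by label. The curve operator of either channel is a *Jacobi matrix* in the basis of the other. That is, it is tridiagonal with nonzero entries next to the diagonal [MP15]. We write $v(r)$ for the coordinate of a vector $v$ along $e_r$, and $\mu_r$ for the curve operator eigenvalue of $e_r$.

**Lemma 2.4.** *The following hold:*

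1. *Each $f_l$ has nonzero first and last coordinates and no two consecutive zero coordinates. In particular, $f_0$ and $f_{N-1}$ have no zero coordinates. If $f_l(r)=f_l(r')=0$ with $r<r'$, then the eigenvalue of $f_l$ is an eigenvalue of the principal submatrix strictly between $r$ and $r'$.*
2. *A nonzero combination of $R$ of the vectors $f_l$ cannot vanish at $2R$ consecutive positions, nor at the first $R$ or the last $R$ positions.*
3. *Up to nonzero factors independent of $r$, we have*
$$\frac{f_1(r)}{f_0(r)}\propto\mu_r-\sum_{r'}\mu_{r'}|f_0(r')|^2,\qquad\quad \frac{f_{N-1}(r)}{f_0(r)}\propto\frac1{|f_0(r)|^2\prod_{r'\ne r}(\mu_r-\mu_{r'})}.$$
*The first expression is strictly monotone in $r$, and the second alternates in sign.*

*Proof.* Item 1 follows from the three-term recurrence and the symmetry between the two bases.

For item 2, let $v$ be such a combination, and let $C$ be the curve operator diagonalized by $(f_l)$. If $v$ vanishes as described, then $v,Cv,\dots,C^{R-1}v$ all vanish at two consecutive positions or at an end. Their span contains some $f_l$, which contradicts item 1.

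For item 3, let $C'$ be the other curve operator. Then $f_1$ is proportional to $C'f_0-\langle C'f_0,f_0\rangle f_0$, and $f_{N-1}$ is orthogonal to $(C')^lf_0$ for all $l<N-1$. These facts give the two formulas. ∎

**Lemma 2.5.** *Suppose $V$ is in normal form. Let $f_\pm$ be the vectors of channel $1$ with labels $a_1\pm(N-1)$, and let $\rho(x)=|f_+(x)/f_-(x)|$, where $x$ runs over the positions of channel $3$. With $\Delta=\frac12(a_1-a_2)$ and $A=\frac12(a_1+a_2)$, we have*
$$\frac{\rho(y+\frac12)}{\rho(y-\frac12)}=\frac{[y-\Delta][A-y]}{[y+\Delta][A+y]}. \tag{2.4}$$
*Thus, $\rho$ is constant if $a_1=a_2=p/2$. It is strictly monotone if $a_2\ne p/2$ and $|a_1-p/2|\le|a_2-p/2|$.*

*Proof.* We use the spins $j_i=(a_i-1)/2$ and $j=x-\frac12$. For $f_+$, Racah's sum has the single term with summation index $j_1+j_2+j_3+j_4$. For $f_-$, it has the single term with index $j_1+j_2+j$. Dividing these terms gives
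$$\rho(x)\propto\frac{[j+j_2-j_1]!}{[j_1+j_2-j]!\,[j+j_1-j_2]!\,[j_1+j_2+j+1]!},$$
and (2.4) follows. All four brackets in (2.4) are positive. The numerator minus the denominator has the sign of
$$\cos(2\pi y/p)\cos(\pi a_1/p)-\cos(\pi a_2/p).$$
This gives the last two assertions. ∎

### C. Reducible examples

We call a channel *axial* if the other two channels have center $p/2$. By the normal form, this happens exactly when $E_1=0$ and $E_4=p/2$.

**Proposition 2.6.** *In the basis of an axial channel, the other two curve operators have zero diagonal. Representations of type D or E are reducible.*

*Proof.* We work in normal form. Suppose $a_1=a_2=p/2$, and set $O=\operatorname{diag}((-1)^r)$ in channel $3$. By lemmas 2.4 and 2.5, $Of_-$ is proportional to $f_+$. These two vectors have opposite $C_1$-eigenvalues, so $(OC_1O+C_1)f_-=0$. The operator $OC_1O+C_1$ is twice the diagonal of $C_1$, and $f_-$ has no zero coordinates. Hence this diagonal vanishes. The same holds for $C_2$.

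It follows that $O$ exchanges the labels $b$ and $p-b$ of channel $1$. If $N$ is odd, these labels have the same twist. Then $O$ commutes with $T_1$ and $T_3$, so type D is reducible.

For type E, we use Scott's inequality [Sco77]: if three invertible matrices with scalar product act irreducibly on $\mathbb C^N$, then the dimensions of their centralizers add up to at most $N^2+2$.

In all cases (1.2), we have $a_1=a_2$, so the half twist $\beta_1$ of the first two points acts on $V$. Its eigenvalues at two positions with gap $j$ and sum $\sigma$ have ratio $(-1)^j\chi(j\sigma/2p)$. Channel $3$ contains two positions with $j=3$ and $\sigma=p/3$. Thus, $\beta_1$ has a repeated eigenvalue.

- If $a_1=a_2=a_3$, we take the matrices $\beta_1$, $\beta_2\beta_1$, and $\beta_1\beta_2\beta_1$. The second has scalar cube, and the third has scalar square. The sum of dimensions is at least $6+6+8>18$ for $N=4$, and at least $7+9+13>27$ for $N=5$.
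- In the remaining case, we take $\beta_1$, $T_1$, and $\beta_1T_1$. The second has a repeated eigenvalue, and the third has scalar square. The sum is at least $6+6+8>18$.

In both cases, the group generated contains the pure braids. ∎

## 3. Hodge degrees

In this section, we attach to each position a family of numbers that a decomposition of $V$ can be chosen to respect.

Let $\|z\|$ be the distance from $z$ to $\mathbb Z$. We set $B(z)=\{z\}-\frac12$ for $z\notin\mathbb Z$, and $B(z)=0$ for $z\in\mathbb Z$. We also set $\epsilon(z)=1$ if $\{z\}<\frac12$, and $\epsilon(z)=-1$ otherwise. For $2z,\,z\pm w\notin\mathbb Z$, a direct check gives
$$B(z+w)+B(z-w)-B(2z)=\tfrac12\,\epsilon(z)\operatorname{sgn}\big(\|w\|-\|z\|\big). \tag{3.1}$$

For a frame $E$ and a real number $t$, we define
$$\delta^E_t(y):=\sum_{i=1}^4\big(B(t(y+E_i))+B(t(y-E_i))\big)-B(t(2y-1))-2B(2ty)-B(t(2y+1)). \tag{3.2}$$
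We then define a function $H_t^E$ on the positions, up to an additive constant, by
$$H^E_t(y+\tfrac12)-H^E_t(y-\tfrac12)=\delta^E_t(y).$$

We call $t$ *primitive* if $t=u/p$ with $u$ coprime to $p$. After adding $p$ to $u$ if necessary, we may assume that $u$ is odd. The category is defined over a cyclotomic field. Hence it has a Galois conjugate with twists $\chi(t(b^2-1)/4)$. We denote the blocks of this conjugate by $V^t$.

We use two results from Hodge theory.

- **H1.** [God24, God25]: The genus-zero bundles of conformal blocks of a complex ribbon fusion category carry polarizable complex variations of Hodge structure, such that all gluing isomorphisms preserve the Hodge decompositions. The base is an orbifold compactification of the moduli space.
- **H2.** [Del87]: The Hodge components of a global flat section of a polarizable complex variation of Hodge structure are flat.

For four points, the three boundary points of the base correspond to the three channels. By H1, the line with label $b$ in the fiber over the boundary point of channel $3$ has a pure Hodge degree. This degree is the sum of a function of $(a_1,a_2,b)$ and a function of $(b,a_3,a_4)$. The same holds in the other channels.

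**Proposition 3.1.** *Suppose $t$ is primitive. In a channel of $V^t$ with frame $E$, the Hodge degree at the position $x$ is $H^E_t(x)$, up to an additive constant and an overall sign fixed by conventions.*

*Proof.* First, we consider a two-dimensional space $V^t(2,b_1,b_2,b_3)$. Its three channels have labels $b_j\pm1$. It is irreducible by lemmas 2.1 and 2.4. Let $g(b_1;b_2,b_3)$ be the degree of the label $b_1+1$ minus the degree of the label $b_1-1$.

By (2.2), we may rescale the twists so that their product is $1$ and their eigenvalues are $\chi(\pm z_j)$, with $z_j=tb_j/2$. We set $\eta_j=\|z_j\|$. The two numbers $\|z_2\pm z_3\|$ are
$$|\eta_2-\eta_3|\qquad\text{and}\qquad \min(\eta_2+\eta_3,\ 1-\eta_2-\eta_3).$$

If only one Hodge degree occurs, then $g=0$ and the representation is unitary. The triangle inequalities in $\mathrm{SU}(2)$ then place $\eta_1$ between these two numbers.

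Otherwise, two adjacent degrees occur. The top Hodge line bundle $L$ has positive parabolic degree, and the Higgs field is nonzero [Sim90]. Let $\chi(s_j\eta_j)$, with $s_j=\pm1$, be the eigenvalue on $L$ at the $j$th boundary point. Then $\deg L\equiv-\sum s_j\eta_j \pmod 1$. Counting the $Z\ge 0$ zeros of the Higgs field gives
$$0<2\deg L=1-\sum_j\{2s_j\eta_j\}-Z .$$
Hence $Z=0$, and the congruence shows that an odd number of the $s_j$ are negative. If only $s_j$ is negative, the inequality says that $\eta_j$ exceeds the sum of the other two. If all are negative, it says that $\eta_1+\eta_2+\eta_3>1$. Thus, $\eta_1$ lies above both numbers $\|z_2\pm z_3\|$ when $s_1=-1$, and below both when $s_1=1$. Moreover, $g=\epsilon(z_1)s_1$.

By (3.1), all cases are summarized by the formula
$$g(b_1;b_2,b_3)=\sum_{\pm,\pm}B(z_1\pm z_2\pm z_3)-2B(2z_1).$$

Now let $V$ be arbitrary, let $y$ be a step of channel $3$, and set $b=2y$. By additivity, the difference of the degrees across $y$ is
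$$g(b;a_1,a_2)+g(b;a_3,a_4)-g(b;2,b).$$
Because $g(b;2,b)=B(t(b+1))+B(t(b-1))-2B(tb)$, this equals (3.2). ∎

We also write $H_t$ for the diagonal operator with entries $H_t^E(x)$ in a given channel.

**Proposition 3.2.** *The following hold for four-point spaces:*

1. *If $V$ is reducible, then it is an orthogonal sum of two nonzero subrepresentations that are stable under $H_t$, for every channel and every primitive $t$.*
2. *Suppose $V$ and $V'$ are irreducible and isomorphic, and fix a channel. Then any isomorphism $M$ satisfies $H'_tM-MH_t=h_tM$ for all primitive $t$, with some constants $h_t$.*

*Proof.* We apply H2 to $\operatorname{Hom}(V^t,V'^t)$. It shows that the map $M\mapsto H'_tM-MH_t$ preserves the space of intertwiners. It also shows that the restriction of this map to the intertwiners is the same for all three channels, up to an additive constant that vanishes when $V'=V$.

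The operators $H_t$ have rational entries in the bases of trivalent graphs, and these bases are defined over the cyclotomic field. Undoing the Galois conjugation therefore gives the same statements for $V$ and $V'$. Item 2 now follows from Schur's lemma.

For item 1, the commuting self-adjoint operators $H_t$ of one channel generate a torus that acts on the commutant of $V$ by $*$-automorphisms. A connected group fixes the center of the commutant. If this center is trivial, then the commutant is a full matrix algebra, and the torus fixes a minimal projection in it. In both cases, some orthogonal projection different from $0$ and $1$ is fixed. It commutes with the operators $H_t$ of all three channels. ∎

## 4. Four points: many blocks

In this section, we show that twists and Hodge degrees together separate long runs of positions. Implied constants are absolute unless we state otherwise. Because $p\ge2N$, large $N$ implies large $p$.

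### A. Separation of positions

Let $E$ and $E'$ be frames with the same $N$, and let $(h_t)$ be any constants. We say that a position $x$ of $E$ *matches* a position $x'$ of $E'$ if
$$x^2-x'^2\in p\mathbb Z\qquad\text{and}\qquad H^{E'}_t(x')-H_t^E(x)=h_t\quad\text{for all primitive }t.$$
We call a match *trivial* if $(x',E')=(x,E)$ or $(x',E')=(\frac p2-x,\frac p2-E)$.

**Proposition 4.1.** *There is an absolute integer $C$ such that the following hold for every $K$, provided $N$ is large enough in terms of $K$:*

1. *There are at least $N/C$ consecutive positions of $E$, each of which has at most $C$ matches.*
2. *There are $K$ consecutive positions of $E$, all of whose matches are trivial.*

*Proof.* We proceed in four steps.

*Step 1: a piecewise linear function.* Let $\tau$ be a real number with $1.2\le\tau N\le20$. By (3.1), all but $O(1)$ steps $y$ satisfy
$$\delta_\tau^E(y)=\epsilon(\tau y)\Big(2-\#\big\{i:\|\tau E_i\|<\|\tau y\|\big\}\Big). \tag{4.1}$$
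Hence the positions split into $O(1)$ intervals, on each of which $H^E_\tau$ is affine with slope $0$, $\pm1$, or $\pm2$. Here we count an interval with one element as having slope $0$. The same holds for $E'$.

We call $\tau$ *useful* if the two middle values among the four numbers $\|\tau E_i\|$ differ by at most $0.4$. In this case, (4.1) shows that $H^E_\tau$ has constant nonzero slope on an interval $Z$ containing a fixed positive proportion of the positions.

We claim that there are a useful $\tau$ and a constant $h$ such that all matches satisfy
$$\big|H^{E'}_\tau(x')-H^E_\tau(x)-h\big|\le L,\qquad\text{where}\quad \begin{cases}L=0,&N\le p^{0.99},\\ L=O(p^{0.02}),&N>p^{0.99}.\end{cases} \tag{4.2}$$

Suppose $N\le p^{0.99}$. By inclusion-exclusion, every interval of length $p^{0.01}/10$ contains an integer coprime to $p$. Thus, there is a primitive $\tau$ with $1.2\le\tau N\le1.3$. If $\tau$ were not useful, then $\|2\tau E_i\|<0.2$ for all $i$. This would give $\|2\tau N\|<0.4$, which is false. So (4.2) holds with $L=0$.

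Suppose $N>p^{0.99}$. There are at least four consecutive powers $v$ of two with $1.2\le vN/p\le20$. Among them, we find two consecutive ones, $v$ and $2v$, that both differ from the largest power of two dividing $p$. If $v/p$ is not useful, then all $\|2vE_i/p\|$ are less than $0.2$, so $2v/p$ is useful. We rename the useful choice $\tau=v/p$, and we set
$$d=\gcd(v,p)\le20p^{0.01},\qquad t=\frac{1+\tau}d=\frac{(p+v)/d}{p}.$$
The integer $(p+v)/d$ is odd and is divisible by no odd prime factor of $p$. Thus, $t$ is primitive.

Consider $d$ consecutive integers $m$ for which $\tau m$ stays strictly between two consecutive integers. Summing over them gives
$$d\sum_m B(tm)=\sum_m B(\tau m).$$
Each sum defining $H_t$ runs over an interval of at most $2N$ integers. Such an interval splits into blocks of this kind and $O(1)$ other blocks of length at most $d$. Hence $dH_t=H_\tau+O(d^2)$, up to an additive constant. This proves (4.2).

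*Step 2: proof of item 1.* We remove from $Z$ all $x$ for which $H_\tau^E(x)+h$ is within $L$ of the value of $H_\tau^{E'}$ on one of its intervals of slope zero. This removes $O(1)$ intervals of length $O(L+1)$. We rename the longest remaining interval $Z$.

By (4.2), each match $(x,x')$ with $x\in Z$ now lies in one of $O(1)$ *strips*. A strip consists of the points within vertical distance $L$ of a line of slope at most $2$ in absolute value. By lemma 2.1, each $x$ has at most two matches in a strip. This proves item 1.

*Step 3: reduction to lines of slope $\pm1$.* We fix a constant $K_1$, to be chosen in terms of $K$. We consider windows of $K_1$ consecutive positions in $Z$. From now on, implied constants may depend on $K_1$, but the number of strips does not.

Suppose $(x,x')$ and $(x+\alpha_i,x'+\beta_i)$, for $i=1,2$, are three matches over one window and in one strip. Then
$$2x\alpha_i-2x'\beta_i\equiv\beta_i^2-\alpha_i^2\pmod p,\qquad \alpha_i=O(1),\quad\beta_i=O(L+1). \tag{4.3}$$
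If $L=0$, the three points are collinear. Otherwise, eliminating $x'$ shows that $2x(\alpha_1\beta_2-\alpha_2\beta_1)$ is congruent to an integer of size $O(p^{0.06})$. The determinant here has size $O(p^{0.02})$. With nonzero determinant, such a congruence holds for only $O(p^{0.1})=o(N)$ values of $x$. We discard the windows that contain these values. Over any remaining window, the matches lie on lines, one for each strip.

Lines whose matches involve at most two values of $x$ affect an absolutely bounded number of positions. For suitable $K_1$, each remaining window therefore contains $K$ consecutive positions that avoid these. It suffices to find one window in which all matches on the other lines are trivial.

On such a line, we write $(\alpha_i,\beta_i)=k_i(\alpha,\beta)$ with integers $\alpha\ne0$, $\beta$ and distinct nonzero integers $k_1,k_2$. Then (4.3) gives
$$p\mid k_1k_2(k_1-k_2)(\alpha^2-\beta^2).$$
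This integer is less than $p$ in absolute value, so $\beta=\pm\alpha$. Hence the line is $x'=\pm(x+c)$ for some integer $c$.

Let $x_1<x_2$ be two matched positions on the line. Then $2c(x_2-x_1)\equiv0\pmod p$, so $c$ belongs to a fixed set of $O(1)$ residues. Because $\delta_t$ is an odd function, we have
$$\sum_{x_1<y<x_2}\big(\delta_t^E(y)-\delta_t^{E'}(y+c)\big)=0\qquad\text{for all primitive }t. \tag{4.4}$$

*Step 4: proof of item 2.* We regard the location of the window as a variable $Y$. For fixed $c$ and fixed offsets of $x_1,x_2$ in the window, (4.4) has the form treated in lemma A.1. Up to a root of unity, the numbers $P_l$ of that lemma are
$$\Big(\sum_{x_1<y<x_2}\chi(ly/p)\Big)\big(w_l(E)-\chi(lc/p)\,w_l(E')\big),$$
where
$$w_l(E):=\sum_{i=1}^42\cos\frac{2\pi lE_i}p-\begin{cases}0,&l\text{ odd},\\4+4\cos(\pi l/p),&l\text{ even}.\end{cases}$$
The first factor is nonzero for $l\le4$. Thus, after discarding $O(1)$ further windows, (4.4) implies
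$$w_l(E)=\chi(lc/p)\,w_l(E'),\qquad l=1,2,3,4. \tag{4.5}$$

We show that $\chi(c/p)=\pm1$. This is clear if $w_1(E)\ne0$, so we assume that $w_1(E)=0$. With $\lambda=\sin^2(\pi/p)$, we have
$$w_2(E)=8\lambda-4\sum_i\sin^2(2\pi E_i/p).$$
A term of this sum is $0$, equals $\lambda$, lies in $(3\lambda,4\lambda)$, or exceeds $4\lambda$, according as the distance from $2E_i$ to $\{0,p\}$ is $0$, $1$, $2$, or more. Also, all $2E_i$ and $2E_i'$ have the same parity.

Hence $w_2(E)=0$ is possible only when $p$ is odd and $2E$ is $(0,0,p-1,p-1)$ or $(1,1,p,p)$. In these cases, $w_1(E)\ne0$. So $w_2(E)\ne0$, and $\chi(2c/p)=\pm1$.

If $\chi(2c/p)=-1$, then $p$ is even, and the eight squared sines for $E$ and $E'$ add up to $4\lambda$. With odd parity, their sum is at least $8\lambda$. With even parity, every nonzero term exceeds $3\lambda$ and differs from $4\lambda$. Both cases are impossible.

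Thus, $c\equiv0$ or $c\equiv p/2\pmod p$. By (4.5), the four numbers $\cos(2\pi E_i/p)$ and the four numbers $\chi(c/p)\cos(2\pi E'_i/p)$ have the same first four power sums, so they coincide. Therefore, $E'=E$ or $E'=\frac p2-E$, respectively. Because $x,x'\in(0,p/2)$, the matches on the line are trivial. ∎

### B. Irreducibility and rigidity

**Corollary 4.2.** *There is a constant $N_0\ge5$ such that the following hold for four-point spaces of dimension $N>N_0$:*

1. *If $V$ does not have type D, then it is irreducible.*
2. *If $V$ and $V'$ are irreducible and isomorphic, then in each channel their frames satisfy $E'=E$ or $E'=\frac p2-E$.*

*Proof.* In the setting of item 2, proposition 3.2 shows that every position has a match. So item 2 follows from proposition 4.1.

For item 1, suppose $V=W\oplus W'$ as in proposition 3.2. In each channel, we take $E'=E$ and $h_t=0$. Then matching is an equivalence relation, and both summands are spanned by vectors supported on single equivalence classes.

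The normal form shows that $E=\frac p2-E$ holds only if two centers equal $p/2$. In that case $N$ is even, so $x$ and $\frac p2-x$ have odd gap and do not match. Hence, with $K=8C^2$, each channel has a run of $K$ consecutive basis vectors, each of which lies in $W$ or in $W'$.

We fix two channels with bases $(e_r)$ and $(f_r)$, and we make three observations.

1. By lemma 2.1, each class has at most $2\lceil N/p^{1/3}\rceil=o(N)$ elements. By item 2 of lemma 2.4, neither summand vanishes on the interval of $e$-positions given by item 1 of proposition 4.1.
2. Hence each summand contains a nonzero combination of at most $C$ vectors $e_r$. This combination cannot vanish at $2C$ consecutive $f$-positions.
3. Hence each summand contains one of any $2C$ consecutive vectors in the $f$-run. By symmetry, the same holds for the $e$-run.

It follows that $W$ contains $4C$ of the vectors $f_l$, while $W'$ contains two vectors $e_r,e_{r'}$ with $0<r'-r<4C$. All of these $f_l$ vanish at $r$ and $r'$. By item 1 of lemma 2.4, a matrix of size less than $4C$ then has $4C$ distinct eigenvalues, a contradiction. ∎

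## 5. Four points: classification

In this section, we treat the remaining dimensions $N\le N_0$. Here we use only the twists and lemmas 2.4 and 2.5.

**Theorem 5.1.** *Suppose $p$ is sufficiently large. A four-point space $V$ is reducible if and only if it has type D or type E.*

*Proof.* By proposition 2.6 and corollary 4.2, it suffices to consider an orthogonal decomposition $V=W\oplus W'$ into nonzero subrepresentations, where $N\le N_0$ and $V$ is in normal form and not of type D. We show that $V$ has type E.

Item 2 of lemma 2.1 applies to every channel, so the pairs of a channel are nested. Each single basis vector lies in $W$ or in $W'$.

If two centers equal $p/2$, then $N$ is even and these two channels have no pairs. Then $V$ is irreducible by lemma 2.4. So we may number the points such that $a_1$ is closest to $p/2$ and $a_2,a_3\ne p/2$. Let $(f_r)$ be the basis of channel $1$. By lemma 2.5, $|f_{N-1}/f_0|$ is strictly monotone along both channels $2$ and $3$.

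Every channel has a single position, inside its innermost pair if it has one. If there is only one single position, then the innermost gap is $2$ and the center is $p/2$. Thus, channels $2$ and $3$ each have at least two single positions.

We record two facts.

**(a)** *Neither summand contains both $f_0$ and $f_{N-1}$, or both of the two outermost vectors at one end of any channel.* Indeed, the ratio of the two vectors is injective along another channel. Their projections therefore span every twist eigenspace of that channel.

**(b)** *The vectors $f_0$ and $f_{N-1}$ are not both single. Neither are the two outermost vectors at an end of any channel.* If an end vector lies in $W$, then so do all single vectors of the other channels. With (a), this gives the first claim. For the second claim, (a) would place the neighbor of the end vector in $W'$. It would then vanish at two single positions of channel $2$ or $3$, contrary to item 3 of lemma 2.4.

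By (b), every channel has pairs, and their sum is $\sigma_i=a_i+\varepsilon_i$ with $\varepsilon_i\in\{0,\pm1\}$. We consider two cases.

**Case 1: $\{f_0,f_{N-1}\}$ is a pair.** By (a), its span splits into a line in $W$ and a line in $W'$. A single vector of channel $i\in\{2,3\}$ is orthogonal to one of these lines, and this determines $|f_{N-1}/f_0|$ at its position. So channel $i$ has exactly two single positions, and its innermost gap is $2$ or $3$.

If this gap is $2$, then $a_i=\frac p2\pm1$ and $N$ is even. Then $\sigma_1=a_1$ is within $1$ of $p/2$, so it equals $p/2$. The gap $N-1$ must then be even, a contradiction.

So the gap is $3$. Any further position next to this pair would be single, so $N=4$. All centers now lie in $\{\frac p3,\frac{2p}3\}$. After flips, $a_1=a_2=\frac p3$. The inequality $a_3+N\le a_1+a_2$ then gives $a_3=\frac p3$. Thus, $V$ has type E.

**Case 2: $\{f_0,f_{N-1}\}$ is not a pair.** By (b), we may reverse the numbering if necessary so that $f_0$ is single and $\{f_1,f_{N-1}\}$ is a pair. In particular, $N\ge4$. Say $f_0\in W$. Then all single vectors of channels $2$ and $3$ lie in $W$.

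By (a), we have $f_1\notin W$. So $W'$ contains a nonzero combination of $f_1$ and $f_{N-1}$. Hence, in each of channels $2$ and $3$,
$$f_1/f_{N-1}\ \text{ takes the same nonzero value at all single positions.} \tag{5.1}$$
By item 3 of lemma 2.4, two adjacent single positions must enclose the unique sign change of $f_1/f_0$. So each of these channels has at most one couple of adjacent single positions, and its innermost gap is $2$ or $3$.

Suppose this gap is $2$ in both channels. Then $a_2,a_3\in\{\frac p2\pm1\}$ and $|a_1-\frac p2|\le1$. The two single positions of channel $3$ lie at distances $\frac12$ and $\frac{N-1}2$ from the middle of the channel. As $p\to\infty$, the ratio (2.4) tends to $1$, and the $\mu_r$ become equally spaced. By item 3 of lemma 2.4, the weights $|f_0(r)|^2$ tend to the symmetric binomial distribution. Hence $|f_1(r)/f_{N-1}(r)|$ is proportional to
$$\big|r-\tfrac{N-1}2\big|+o(1).$$
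For large $p$, this contradicts (5.1).

So we may assume that the innermost gap of channel $3$ is $3$. Then at most one position lies on either side of this pair. Hence $N\le6$, and this is the only pair in channel $3$. The summand $W'$ lies in its span and is orthogonal to $f_0$, so $W'$ is a line.

In channel $i$, the line $W'$ is supported on a pair with labels $\sigma_i\pm j_i$. Here $j_1=N-2$, $j_3=3$, and $j_i+\varepsilon_i\equiv N-1\pmod 2$. Evaluating (2.2) on $W'$ gives
$$\sum_{i=1}^3\big(2\sigma_i(j_i+\varepsilon_i)+j_i^2-\varepsilon_i^2\big)\equiv N^2-1\pmod{4p}.$$
Each $\sigma_i$ is a multiple of $p/12$. For large $p$, the congruence therefore splits into
$$\sum_i(j_i^2-\varepsilon_i^2)=N^2-1\qquad\text{and}\qquad\sum_i\sigma_i(j_i+\varepsilon_i)\equiv0\pmod{2p}.$$

- If $N=6$, then $j_2^2-\varepsilon_2^2=11$, which is impossible.
- If $N=5$, then all $j_i=3$ and all $\varepsilon_i=\pm1$. As in case 1, flips make all $\sigma_i=\frac p3$. The second condition then gives $\varepsilon_1=\varepsilon_2=\varepsilon_3$.
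- If $N=4$, then $j_1=j_2=2$ and $\sigma_1=\sigma_2=\frac p2$. Flips make $a_3=\sigma_3=\frac p3$ and $\varepsilon_1=1$. The second condition then gives $\varepsilon_2=1$.

Thus, $V$ has a normal form listed in (1.2). In each of these cases, and in case 1, the parity of $\sum a_i$ shows that $p$ is even. So $V$ has type E. ∎

## 6. Any number of points

In this section, $p$ is sufficiently large, independently of $n$. We call a list of $n\ge5$ labels in $\{2,\dots,p-2\}$ *regular* if at most one label equals $p/2$ and one of the following holds:

- some label lies outside $\mathcal E$, or
- all labels but at most one have size at most $5$.

We prove by induction on $n$ that regular lists give irreducible representations.

### A. Rows and columns

We number the points as follows. If some label lies outside $\mathcal E$, we let $a_3$ be such a label of least size. We then let $a_1$ be the label $p/2$ if it occurs, and any other label if it does not. If all labels lie in $\mathcal E$, we let $a_1$ be a label of greatest size. In either case, only $a_1$ can equal $p/2$.

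We call the pieces of the curve around $\{1,2\}$ *rows*, and the pieces of the curve around $\{1,2,3\}$ *columns*:
$$\text{row } c:\ \ V(c,a_3,\dots,a_n),\qquad\quad\text{column } g:\ \ V(a_1,a_2,a_3,g)\otimes V(g,a_4,\dots,a_n).$$
Rows and columns are *lines*, and their nonzero intersections are *cells*. Row $c$ meets column $g$ exactly when $(c,a_3,g)$ satisfies (1.1).

Consecutive rows meet a common column. Indeed, the labels of $X_c\otimes X_{a_3}$, of $X_{c+2}\otimes X_{a_3}$, and of $X_{a_4}\otimes\dots\otimes X_{a_n}$ form three pairwise intersecting intervals. Likewise, consecutive columns meet a common row.

We call column $g$ *bad* if $V(a_1,a_2,a_3,g)$ is reducible. We call a row *bad* if $n=5$ and the row is reducible. All other lines are *good*. By our numbering, lemma 2.3, and theorem 5.1, bad lines have type D. There is at most one bad column $g_0$ and at most one bad row $c_0$, and $c_0\ne p/2$.

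If $n\ge6$, all rows are irreducible by induction, except possibly one row $c\in\{1,p-1\}$ when $n=6$. That row consists of a single cell, and it has a neighboring row. In all cases, we obtain the following rule:
$$\text{a subrepresentation that contains one cell of a good line contains the whole line.} \tag{6.1}$$

**Lemma 6.1.** *A bad column has a neighboring column. Each neighboring column meets all rows of the bad column, except at most one end row. The same holds with rows and columns exchanged.*

*Proof.* The product $X_{a_4}\otimes\dots\otimes X_{a_n}$ has at least two labels, so it contains $g_0+2$ or $g_0-2$. When $g$ changes by two, each end of the set of labels of $X_{a_3}\otimes X_g$ moves by at most one position. Hence only end rows can be lost.

If both are lost, then the bad column has $\min(\bar a_3,\bar g_0)$ cells, and this minimum drops by two. So the column has $\bar g_0$ cells. By item 1 of lemma 2.3, two of $a_1,a_2,a_3$ then equal $p/2$, which is excluded. The proof for rows is the same. ∎

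We call a line *pendant* if it consists of one cell and that cell lies on a bad line. By lemma 6.1, there is at most one pendant row. It lies at an end of the bad column, and it is the first or the last row. The same holds for columns. We call the good lines that are not pendant *core* lines.

**Lemma 6.2.** *Suppose a four-point space has type D. Let $U\ne0$ be a subrepresentation whose support in some channel has at most two positions, one of which is an end if there are two. Then one of the following holds:*

- *(M): $N=3$, the support is the middle position, and the channel is axial.*
- *(B): $N\le7$, and the support consists of both ends.*

*Proof.* Let $v\in U$ be an eigenvector of the twist of another channel. By lemma 2.4, the support of $v$ in that channel meets the first two positions, the last two positions, and any four consecutive positions. By lemma 2.1, this support has at most two elements. Hence $N\le7$.

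Suppose the support of $U$ is one position. The corresponding basis vector is an eigenvector of both other twists. By item 1 of lemma 2.4, we get $N=3$, and the ends form a pair in both other channels. The position is not an end, because end vectors have full support. This is (M).

Suppose the support is $\{0,r\}$. We choose another channel with center $p/2$, and we let $C$ be its curve operator. Then $C^2$ is a polynomial in its twist, so $C^2$ preserves $U$.

If our channel is axial, then $C^2$ preserves parity and is a Jacobi matrix on the even positions, by proposition 2.6. So $U$ does not vanish at the last position, and (B) holds.

Otherwise, our channel has center $p/2$. If $r\ne N-1$, then the positions $0$ and $r$ have different twists, so $e_0\in U$. This vector has nonzero components in all $(N+1)/2$ eigenspaces of $C^2$, so $N=3$. Then $U^\perp$ is supported on one end position, which we have already excluded. ∎

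**Lemma 6.3.** *A subrepresentation $W$ that contains a core line equals $V$.*

*Proof.* First, we show that $W$ contains all core lines. Every core row meets a core column. By (6.1), it suffices to connect the core columns through good rows.

Two consecutive core columns share a row. If this row is $c_0$, then one of the two columns is interior to it, and so meets every row next to $c_0$. The other column is not pendant, so it meets one of these rows. Hence the two columns share a good row.

The columns $g_0\pm2$, if both exist, share all interior rows of the column $g_0$. They fail to share a good row only if column $g_0$ has three cells, its middle row is bad, and they miss opposite ends. As in the proof of lemma 6.1, this gives $\bar a_3=3$. The bad row then has dimension $\bar a_3$. By lemma 2.3, two of $c_0,a_4,a_5$ equal $p/2$, which is excluded.

Thus, $W^\perp$ is supported on the pendant cells and the cell $(c_0,g_0)$. Suppose $W^\perp\ne0$. We apply lemma 6.2 to its projections onto the bad lines. No such projection is supported on one end only. So $n=5$, the cell $(c_0,g_0)$ lies in the support, and both bad lines satisfy (M) or (B).

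Next, we show that for both bad lines, the channel indexing the cells is axial. Suppose that this fails for the column. Then the column satisfies (B) and has center $p/2$, so the row $p-c_0$ is pendant. The labels of row $c_0$ have the form $(\alpha,\alpha,\beta,p-\beta)$. Hence those of row $p-c_0$ are $(\alpha,\alpha,\beta,\beta)$ up to flips. That row has dimension $\min(\bar\alpha,\bar\beta)\ge2$, a contradiction. The argument for the bad row is the same, because there $g_0\ne p-g_0$.

We flip labels with $a_5$ so that $a_1,a_2,a_3\le p/2$, and we write $b=a_3$. The conditions $E_1=0$ and $E_4=p/2$ for the two axial channels give
$$a_1=a_2=:\alpha<\tfrac p2,\qquad g_0=p-b,$$
and
$$\big(a_4=a_5,\ \ c_0=p-b\big)\qquad\text{or}\qquad\big(a_4+a_5=p,\ \ c_0=b\big).$$
The rows of column $g_0$ run from $p-2b+1$ to $2\alpha-1$. Their number is $N=\alpha+b-p/2$.

Suppose the column satisfies (M). Then $c_0=p-2b+3=2\alpha-3$. The option $c_0=p-b$ gives $\alpha=p/2$, which is excluded. The option $c_0=b$ gives $b=\frac p3+1$. Then $6\mid p$, and $a_3$ is a label in $\mathcal E$ of size greater than $5$. This contradicts our numbering.

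Suppose the column satisfies (B). By (1.1), the row $2\alpha-1$ meets each neighbor of column $g_0$. So $c_0=2\alpha-1$, and the row $p-2b+1$ is pendant. If $a_4=a_5$, the latter row would also meet the column $g_0-2$. Hence $b=c_0=2\alpha-1$, which gives
$$3b=p+2N-1,\qquad N\in\{3,5,7\}.$$
If $6\nmid p$, then $b>\alpha$ contradicts the minimality of $\bar a_3$. If $6\mid p$, then $N=5$ and $b=\frac p3+3\in\mathcal E$, which again contradicts our numbering. ∎

### B. An isolated piece

We call a piece of a curve $\gamma$ *isolated* if it is irreducible under the twists not crossing $\gamma$ and does not embed in any other piece of $\gamma$. In any decomposition $V=W\oplus W'$, an isolated piece lies in $W$ or in $W'$.

**Lemma 6.4.** *In any decomposition $V=W\oplus W'$ into subrepresentations, one summand contains a core line.*

*Proof.* We fix a constant $K$ that is large in terms of $N_0$, and we consider three cases.

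**Case 1: for some $j\ne1,3$, the curve around $\{1,j\}$ has at most $K$ labels.** We renumber so that $j=2$. It suffices to find an irreducible row that is single and meets a good column. Recall that at most one row is reducible, and that its label is not $p/2$.

Suppose there are pairs. By lemma 2.1, the rows inside the innermost pair are single. They are not pendant, because they are neither first nor last. Either there are at least two of them, or there is one and its label is $p/2$. So one of them is irreducible.

Suppose there are no pairs, so all rows are single. If there is a bad column, then its neighbor meets at least two rows, and one of these is irreducible. If there is no bad column, then any irreducible row will do. One exists, because a reducible row has a neighbor.

In the remaining cases, we have $\bar a_i>K$ for all $i\ne3$, and $\omega\ge2K$ in lemma 2.2.

**Case 2: $n=5$ and $\bar a_3\le N_0$.** The curve around $\{1,3\}$ has at most $N_0$ pieces $V(g,a_2,a_4,a_5)$. Their total dimension exceeds $K$, and by (2.3) consecutive dimensions differ by at most two. So there are at least two pieces, and all have dimension greater than $5$.

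By theorem 5.1 and lemma 2.3, at most one piece is reducible, and its label is not $p/2$. As in case 1, some piece is irreducible and single, hence isolated. It meets at least six columns, so it meets a core column. That column is irreducible, so it lies in the same summand.

**Case 3: $n\ge6$, or $n=5$ and $\bar a_3>N_0$.** Let $\gamma$ enclose the last three points. It carries at least $K-1$ labels. This holds by assumption if $n=5$, and by lemma 2.2 if $n\ge6$. Its pieces are
$$P_g=V(a_1,\dots,a_{n-3},g)\otimes U_g,\qquad U_g:=V(a_{n-2},a_{n-1},a_n,g).$$
Let $E(g)$ be the frame of $U_g$ in the channel enclosing the points $n-2$ and $n-1$. Two of its entries, $\varphi_1<\varphi_2$, do not depend on $g$.

We choose $g$ such that:

1. $\dim U_g>N_0$, and the first factor of $P_g$ is irreducible;
2. neither entry of $E(g)$ that depends on $g$ equals $\frac p2-\varphi_1$ or $\frac p2-\varphi_2$;
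3. if some $U_{g_*}$ has type D, then $\theta_g\ne\theta_{g_*}$.

By (2.3), lemma 2.3, and induction, the first two conditions exclude $O(N_0)$ labels. There is at most one $g_*$, so the third condition excludes at most every other label. Hence such a $g$ exists, and $P_g$ is irreducible by corollary 4.2.

Suppose $P_g$ embeds in $P_{g'}$. Then $\theta_{g'}=\theta_g$, and $U_g$ embeds in $U_{g'}$. By corollary 4.2, $U_{g'}$ is irreducible, and $E(g')$ equals $E(g)$ or $\frac p2-E(g)$.

In the second case, condition 2 gives $\varphi_1+\varphi_2=p/2$. Then $a_{n-2}$ or $a_{n-1}$ equals $p/2$, which is excluded. In the first case, we use the identity
$$\sum_i\cos\frac{2\pi E_i(g)}p=2\cos\frac{\pi a_{n-2}}p\cos\frac{\pi a_{n-1}}p+2\cos\frac{\pi a_n}p\cos\frac{\pi g}p.$$
Because $a_n\ne p/2$, it gives $g'=g$. So $P_g$ is isolated.

If $n=5$, then $P_g$ is a core row. If $n=6$, it is a core column. If $n\ge7$, it meets every row of some column, and hence it meets a core row. That row is irreducible, so it lies in the same summand as $P_g$. ∎

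### C. Uniqueness of correlation functions

**Theorem 6.5.** *There is an absolute constant $p_0$ such that the following hold for all $p\ge p_0$:*

1. *The representation $V(a_1,\dots,a_n)$ is irreducible for every regular list of labels.*
2. *If $p$ is odd, then every nonzero $V(a_1,\dots,a_n)$ is irreducible.*

*Proof.* The representation is unitary, so item 1 follows by induction from lemmas 6.3 and 6.4. The lower bounds on $p$ used there depend only on $N_0$.

For item 2, we erase all labels $1$ and $p-1$, using flips. If at most three labels remain, then $\dim V=1$. If four remain, we apply theorem 5.1. If more remain, they form a regular list. ∎

**Remark 6.6.** The exception involving $\mathcal E$ is needed also for $n=5$. Let $6\mid p$ and $a=\frac p6+2$. The space $V(a,a,a,a,\frac{2p}3-1)$ has dimension $10$. As in proposition 2.6, the half twist of two of the first four points has only three distinct eigenvalues. So the four-strand braid group acts through a cubic Hecke algebra. This algebra is a flat deformation of the group algebra of the reflection group $G_{25}$ [Mar12], so its simple modules have dimension at most $9$. Hence the space is reducible.

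The monodromy of the blocks of the $(p,p')$ Virasoro minimal model is, up to scalars, a tensor product of two factors [FFK89]. One is a Galois conjugate of some $V(a_1,\dots,a_n)$ at parameter $p$. The other is a Galois conjugate of some $V(a_1',\dots,a'_n)$ at parameter $p'$. Here $p$ and $p'$ are coprime, and $(a_i,a_i')$ are Kac indices of the fields.

**Corollary 6.7.** *Suppose each of the two factors is irreducible, for instance by theorem 5.1, theorem 6.5, B1, or B2. Then the monodromy of the minimal model blocks is irreducible. Hence the single-valued sesquilinear combination of these blocks is unique up to a constant. In particular, this holds for all correlation functions of spinless primary fields if $p$ and $p'$ are odd and at least $p_0$.*

*Proof.* Galois conjugation preserves irreducibility. By (2.1), $T_\gamma^{p}$ is a scalar on the first factor, and $T_\gamma^{p'}$ is a scalar on the second. Because $p$ and $p'$ are coprime, the image contains $T_\gamma\otimes1$ and $1\otimes T_\gamma$ up to scalars, for every $\gamma$. So the tensor product is irreducible, and uniqueness follows from Schur's lemma. ∎

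## Appendix A. Relations among sawtooth functions

In this appendix, we prove the lemma used in step 4 of proposition 4.1.

**Lemma A.1.** *For every $M$, there is a constant $M'$ with the following property. Let $m_\nu\in\{\pm1\}$, $s_\nu\in\{1,2\}$, and $A_\nu\in\mathbb Z/p$, for $1\le\nu\le M$. Suppose that*
$$P_l:=\sum_{\nu:\ s_\nu\mid l}m_\nu s_\nu\,\chi\Big(\frac l{s_\nu}\cdot\frac{A_\nu}p\Big)\ne0$$
*for some $l\in\{1,2,3,4\}$. Then at most $M'$ residues $Y\in\mathbb Z/p$ satisfy*
$$\sum_\nu m_\nu\, B\big(u(s_\nu Y+A_\nu)/p\big)=0\qquad\text{for all }u\in(\mathbb Z/p)^\times. \tag{A.1}$$

*Proof.* We write $\mathbb E$ for the average over $u$. If $A$ has additive order $f$ in $\mathbb Z/p$, then Ramanujan's formula gives
$$|\mathbb E\,\chi(uA/p)|\le1/\varphi(f).$$
By Weyl's criterion, the points $uA/p$ therefore equidistribute as $f\to\infty$.

We fix a small $\eta>0$, and we choose a partial Fourier sum
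$$B_R(z)=-\sum_{0<|r|\le R}\frac{\chi(rz)}{2\pi \mathrm ir}\qquad\text{with}\qquad\int_0^1|B-B_R|<\eta .$$
Then we choose $f_0$ such that every $A$ of order greater than $f_0$ satisfies
$$\mathbb E\,|B-B_R|(uA/p)<2\eta\qquad\text{and}\qquad|\mathbb E\,\chi(uA/p)|<\eta/R.$$

Let $P_l(u)$ be the Galois conjugate of $P_l$ under $\chi(1/p)\mapsto\chi(u/p)$. We multiply (A.1) by $\chi(-ulY/p)\overline{P_l(u)}$, replace $B$ by $B_R$, and average. The terms with $rs_\nu=l$ add up to
$$-\frac1{2\pi \mathrm il}\,\mathbb E\,|P_l(u)|^2 .$$

Every other term, and every error from replacing $B$, involves a residue $r'Y+A$. Here $0<|r'|\le2R+4$, and $A$ lies in a set of bounded size that does not depend on $Y$. For given $r'$ and $A$, this residue has order at most $f_0$ for at most $|r'|f_0^2$ values of $Y$. We let $M'$ bound the total number of such values.

For any other $Y$, equation (A.1) gives $\mathbb E|P_l(u)|^2=O(M^2\eta)$, which is less than $1$ for small $\eta$. However, $P_l$ is a nonzero algebraic integer. The inequality of arithmetic and geometric means then gives $\mathbb E|P_l(u)|^2\ge1$, a contradiction. ∎
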